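\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\be}{\mathbf e}
\newcommand{\bP}{\mathbf P}
\newcommand{\eps}{\varepsilon}
\newcommand{\I}{\mathrm I}
\newcommand{\Ent}{\mathrm H}
\newcommand{\dist}{\operatorname{dist}}

\title[Large deviations for the Lorentz gas]
{Large deviations for the Lorentz gas\\ with infinite horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the empirical measure, in continuous time, of a particle moving
among reflecting discs of radius $r$ centred on $\Z^2$. The free flights
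of this particle are unbounded. For all $r<1/2$ outside a set of Hausdorff
dimension zero we prove a full large deviations principle at speed $t$.
The rate functional is explicit and is not convex. It equals the Lyapunov
exponent minus the entropy if the mass on collision-free lines is spread
uniformly across each corridor, up to the contributions of the first and
last flights, and it is infinite otherwise. The displacement then
satisfies a large deviations principle whose rate vanishes exactly on the
polygon spanned by the directions of the corridors.
\end{abstract}

\maketitle

\section{Introduction}
A point particle travels at unit speed in the plane and is reflected by
the discs of radius $r<1/2$ centred at the points of $\Z^2$. This is the
periodic Lorentz gas, and its quotient by $\Z^2$ is the billiard of Sinai
\cite{Si}. Whatever the radius, the discs leave some infinite strips free.
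Because of these \emph{corridors} the time between two collisions is
unbounded, and one says that the horizon is infinite. In this paper we
find the large deviations at speed $t$ of the empirical measure of
position and velocity, and we deduce those of the displacement.

\subsection{A non-convex large deviations principle}
For Anosov systems the rate of an invariant measure is the sum of its
positive Lyapunov exponents minus its entropy \cite{OP,Ki,Yo}. For the
Lorentz gas this formula is wrong. Let $\gamma$ be the invariant measure
on the central line of a corridor, and let $m$ be the Liouville measure.
The formula assigns the rate zero to $\gamma$, to $m$ and to
$(\gamma+m)/2$. We show that the first two values are correct, while the
third must be replaced by $+\infty$. The reason is that a long flight
drifts across its corridor at constant speed. If it begins and ends
between times $0$ and $t$, it spreads its mass uniformly over the whole
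width. Only the flights in progress at times $0$ and $t$ can do otherwise.

A second difficulty comes from orbits which pass very close to discs that
they do not hit. Lower bounds are obtained by joining pieces of orbits,
and the small correction needed to join them may push one of the pieces
into a disc. We prove that this obstruction is absent for ergodic measures
of positive entropy, and also for those of zero entropy unless the radius
is exceptional.

\subsection{Setting and notation}
We identify $\R^2$ with $\C$ and write $x\cdot y=\Re(\bar xy)$,
$x\times y=\Im(\bar xy)$. Let $Q$ be the torus $\R^2/\Z^2$ minus the open
disc of radius $r$ centred at $0$, and let $m$ be the normalized Lebesgue
measure on the compact space $X:=Q\times S^1$. The billiard flow
$(\Phi^t)$ preserves $m$. A tangency is \emph{not} counted as a collision.
The empirical measure is
\[
\mu_t:=\frac1t\int_0^t\delta_{\Phi^sx}\,ds\in\mathcal P(X),
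\]
where $\mathcal P(X)$ carries the weak topology, and $\bP_t$ is its law
when $x$ has law $m$.

We call $r$ \emph{critical} if $2r=1/|\be|$ for a primitive vector
$\be\in\Z^2$. These countably many radii are excluded throughout. Let
$\mathcal E$ be the finite set of primitive $\be$ such that
$W_\be:=1/|\be|-2r>0$. The lattice points lie on the \emph{rows}
$\{q:\be\times q=k\}$, $k\in\Z$, and for $\be\in\mathcal E$ two
consecutive rows are separated by a corridor of width $W_\be$. For
$y\in[0,1]$, let $\gamma_{\be,y}\in\mathcal P(X)$ be the invariant measure
on the periodic orbit which runs with velocity $\be/|\be|$ along the line
\[
\{q:\ |\be|^{-1}\be\times q=r+yW_\be\}.
\]
For a closed interval $Y\subset[0,1]$, possibly reduced to a point,
$\gamma_{\be,Y}$ is the uniform average of $\gamma_{\be,y}$ over $y\in Y$.

\subsection{Basic properties}
We refer to \cite{CM} for the following facts. A half-line which avoids
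the open discs lies in a corridor. Hence an orbit either carries one of
the measures $\gamma_{\be,y}$, or has infinitely many collisions in both
time directions. Let $M$ be the set of outgoing vectors at collisions,
$T:M\to M$ the collision map and $\tau$ the length of the next flight. For
$x\in M$, and for a finite $T$-invariant measure $\kappa$ with
$\kappa(\tau)<+\infty$, we set
\[
\zeta(x):=\int_0^{\tau(x)}\delta_{\Phi^sx}\,ds,\qquad
\hat\kappa:=\int\zeta\,d\kappa .
\]
Then $m=\hat\nu/\nu(\tau)$ for a smooth $T$-invariant probability $\nu$,
and $\nu$ is ergodic \cite{Si,CM}.

Fix $x\in M$. Collision $j$ is $T^jx$, and flight $j$ goes from collision
$j$ to collision $j+1$. Let $\tau_j$ be its length, and $d_j\ge0$ its
distance in the plane from the discs other than the two which it joins.
Let $s_j>0$ be the cosine of the angle between the velocity and the normal
at collision $j$. The \emph{clearance} of flight $j$ is
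\begin{equation}\label{e:delta}
\delta_j:=\min\{d_j,s_j,s_{j+1}\}.
\end{equation}
We say that $x$ is \emph{tempered} if all $\delta_j$ are positive and
$\log\delta_j=o(|j|)$ as $j\to\pm\infty$.

Put $b_j:=rs_j/2$. The radii of curvature $R_j$ of the unstable wave front
just before the collisions form the unique positive solution of the mirror
equation
\begin{equation}\label{e:mirror}
R_{j+1}=\tau_j+\frac{b_jR_j}{b_j+R_j},\qquad j\in\Z .
\end{equation}
Collision $j$ multiplies the aperture of this front by $1+R_j/b_j$, and we
set
\[
\phi_j:=\log(1+R_j/b_j),\qquad \phi:=\phi_0 .
\]
We write $h(\kappa)$ for the entropy of $T$, extended to finite measures
by homogeneity. It is finite when $\kappa(\tau)<+\infty$, see
Section~\ref{s:itin}. Thus $\kappa(\phi)$ and $h(\kappa)$ are the mean
Lyapunov exponent and the entropy of the flow under $\hat\kappa$.

\subsection{Large deviations rates}
Let $\Omega$ be the set of $\mu\in\mathcal P(X)$ of one of the two forms
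\begin{align}
\mu&=\hat\kappa+\sum_{\be\in\mathcal E}a_\be\,\gamma_{\be,[0,1]}
 +a'\,\gamma_{\be',Y'}+a''\,\gamma_{\be'',Y''},\label{e:om1}\\
\mu&=\gamma_{\be,Y}.\label{e:om2}
\end{align}
In \eqref{e:om1}, $\kappa$ is a finite $T$-invariant measure, possibly
zero, the coefficients are nonnegative, and each of the intervals $Y',Y''$
contains $0$ or $1$. In \eqref{e:om2} the interval is arbitrary and we put
$\kappa:=0$. In both cases $\mu$ determines $\kappa$, because $\hat\kappa$
is the restriction of $\mu$ to the orbits with collisions.

\begin{definition}
For $\mu\in\mathcal P(X)$ let
\[
\I(\mu):=\begin{cases}
\kappa(\phi)-h(\kappa)&\text{if }\mu\in\Omega,\\
+\infty&\text{otherwise.}\end{cases}
\]
Let $\bar\I(\mu):=\I(\mu)$ if $\mu\in\Omega$ and $\kappa$-almost every
point is tempered, and $\bar\I(\mu):=+\infty$ otherwise.
\end{definition}

\subsection{Main results}
The main result of the paper is the following.

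\begin{theorem}\label{t:ldp}
There is a set $\mathcal N\subset(0,1/2)$ of Hausdorff dimension zero such
that, for $r\notin\mathcal N$, the family $(\bP_t)_{t>0}$ satisfies a
large deviations principle with speed $t$ and good rate $\I$.
\end{theorem}

The set $\mathcal N$ contains the critical radii. Apart from these, it
matters only for the lower bound at measures with components of zero
entropy.

\begin{theorem}\label{t:bounds}
For every non-critical $r$, every closed $\mathcal C\subset\mathcal P(X)$
and every open $\mathcal O\subset\mathcal P(X)$,
\[
\limsup_{t\to\infty}\frac1t\log\bP_t(\mathcal C)\le-\inf_{\mathcal C}\I,
\qquad
\liminf_{t\to\infty}\frac1t\log\bP_t(\mathcal O)\ge-\inf_{\mathcal O}\bar\I .
\]
Moreover $\bar\I(\mu)=\I(\mu)$ if $\mu\in\Omega$ and almost every ergodic
component of $\kappa$ has positive entropy.
\end{theorem}

\begin{corollary}\label{c:disp}
Let $r\notin\mathcal N$, and let $q_t\in\R^2$ be the position of the
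particle. Then $(q_t-q_0)/t$ satisfies a large deviations principle with
speed $t$ and good rate
\[
\mathrm J(z):=\inf\Big\{\I(\mu):\int\omega\,\mu(dq,d\omega)=z\Big\}.
\]
The function $\mathrm J$ is convex, and its set of zeros is the convex
hull of $\{\be/|\be|:\be\in\mathcal E\}$.
\end{corollary}

We do not decide whether a large deviations principle holds for
$r\in\mathcal N$, and the proof does not exhibit a particular radius
outside $\mathcal N$.

\subsection{Relation with previous work}
For the collision map of a dispersing billiard, Melbourne and Nicol
\cite{MN} and Rey-Bellet and Young \cite{RY} obtained a rate function for
H\"older observables in a neighbourhood of the mean; see also \cite{DZ}.
For the flow with infinite horizon, correlations decay polynomially
\cite{BBM} and the displacement is superdiffusive \cite{Bl,SV}. The local
large deviations estimates of \cite{MPT} are polynomial. We know of no
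earlier large deviations principle at speed $t$ for this flow. Iommi,
Jordan and Velozo \cite{IJV} treat time averages for suspensions over
countable Markov shifts, including escape to infinity. The itineraries of
the billiard do not form such a shift.

Measures spread over an initial part of an interval appear in the work of
Lefevere, Mariani and Zambotti \cite{LMZ} on a particle which crosses a
box with independent random speeds. We use their device of isolating the
unfinished flight and giving it a length of order $t$. The obstruction to
approximating an interior line of a flat strip is also known for geodesic
flows \cite{CS}.

The coding by lattice vectors is classical, see for instance \cite{Da}.
Continuation of orbits from $r=0$ is the anti-integrable method
\cite{Chen}, and Lemma~\ref{l:mono} is a quantitative form of the
monotonicity of the pruning front described by Hansen \cite{Ha}. The
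measure estimate in Lemma~\ref{l:link} follows Sinai's argument
\cite{Si,CM}, and the returning blocks of Lemma~\ref{l:typ} are those of
Katok \cite{Ka}. Katok's theory cannot simply be quoted, since it requires
control of the approach to singularities, which may fail even with
positive entropy \cite{CDLZ}. The passage from analyticity in a parameter
to an exceptional set of dimension zero follows Hochman \cite{Ho}.

\section{Preliminary estimates}
We write $\rho:=2r<1$. Unless otherwise stated, $c$ and $C$ are positive
constants depending only on $r$.

\subsection{Itineraries}\label{s:itin}
Let $\mathcal A:=\Z^2\setminus\{0\}$ and $\Sigma:=\mathcal A^\Z$, with the
product topology. Given $v\in\Sigma$, put $o_0:=0$, $o_{j+1}:=o_j+v_j$,
and choose arguments $\beta_j$ of $v_j$ with
$0\le\beta_j-\beta_{j-1}<2\pi$. To numbers $u_j\in(-\pi/2,\pi/2)$ we
associate
\begin{equation}\label{e:angles}
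\begin{gathered}
\alpha_j:=\beta_j+u_j,\qquad \omega_j:=e^{i\alpha_j},\qquad
\theta_j:=\tfrac12(\alpha_j-\alpha_{j-1}),\qquad s_j:=\sin\theta_j,\\
p_j:=o_j+ir\,e^{i(\alpha_j+\alpha_{j-1})/2}.
\end{gathered}
\end{equation}
Note that $s_j>0$ if and only if $0<\theta_j<\pi$. One has
$\omega_j-\omega_{j-1}=2s_j(p_j-o_j)/r$, which is the law of reflection at
$p_j$, and
\[
\begin{gathered}
\omega_j\times(p_j-o_j)=\omega_{j-1}\times(p_j-o_j)=r\cos\theta_j,\\
\omega_j\cdot(p_j-o_j)=-\omega_{j-1}\cdot(p_j-o_j)=rs_j .
\end{gathered}
\]
Therefore $p_{j+1}-p_j$ is parallel to $\omega_j$ if and only if
\begin{equation}\label{e:eq}
|v_j|\sin u_j=r(\cos\theta_{j+1}-\cos\theta_j),
\end{equation}
and then $p_{j+1}-p_j=\tau_j\omega_j$ with
$\tau_j:=|v_j|\cos u_j-r(s_j+s_{j+1})$.

\begin{lemma}\label{l:contr}
Let $v\in\Sigma$ and $-\infty\le k<l\le+\infty$. Given the values of $u$
at the finite endpoints, the equations \eqref{e:eq}, $k<j<l$, have a
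unique solution. It depends smoothly on these values, and
$(1-\rho)|v_j|\le\tau_j\le2|v_j|$. Two solutions $u,u'$ satisfy, for
$k<j<l$,
\begin{align}
|u_j-u'_j|&\le\rho\,|v_j|^{-1}\max_{|i-j|\le1}|u_i-u'_i|,\label{e:lip}\\
|u_j-u'_j|&\le\max\{\rho^{j-k}|u_k-u'_k|,\ \rho^{l-j}|u_l-u'_l|\},
\label{e:decay}
\end{align}
where an infinite endpoint contributes zero.
\end{lemma}
\begin{proof}
Put $A:=|s_j|+|s_{j+1}|$, $B:=\cos\theta_{j+1}-\cos\theta_j$ and
$D_j:=(|v_j|^2-r^2B^2)^{1/2}$. The equations read
$u_j=F_j(u):=\arcsin(rB/|v_j|)$, and the $\ell^1$ norm of the gradient of
$F_j$ is at most $rA/D_j$. Now $A^2+B^2\le4$, since this is the squared
distance between two unit vectors. As $2r<|v_j|$, it follows that
$rA/D_j\le\rho/|v_j|$. So $F$ is a contraction for the supremum norm, and
\eqref{e:lip} holds. At a solution $D_j=|v_j|\cos u_j$, hence $\tau_j>0$
and $|\tau_j-|v_j||\le2r$.

By \eqref{e:lip}, if $u_j\ne u_j'$ then $|u-u'|$ is at least $\rho^{-1}$
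times larger at one of the neighbours of $j$. Repeating this step we
obtain a path which cannot turn back. It reaches a finite endpoint because
$u-u'$ is bounded. This gives \eqref{e:decay}.
\end{proof}

For any solution we put
$d_j:=\dist([p_j,p_{j+1}],\Z^2\setminus\{o_j,o_{j+1}\})-r$ and define
$\delta_j$ by \eqref{e:delta}. These numbers may now be negative. The
clearance $\delta_j$ is a $1$-Lipschitz function of
$(u_{j-1},u_j,u_{j+1})$ for the supremum norm. The polygon $(p_j)$ is a
billiard orbit as long as $s_j>0$ and $d_j\ge0$.

Conversely, the \emph{itinerary} $(v_j(x))$ of $x\in M$ is the sequence of
differences between the centres of consecutive discs hit by $x$. Choose
arguments $\alpha_j$ of the velocities such that $0<\theta_j<\pi$. Since
$\omega_j\cdot v_j>0$, we can write $\alpha_j=\beta_j+u_j$, where
$\beta_j$ is an argument of $v_j$ and $|u_j|<\pi/2$, and \eqref{e:eq}
holds. By \eqref{e:eq}, both $\sin u_j$ and $-\sin u_{j-1}$ lie between
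$-\cos^2(\theta_j/2)$ and $\sin^2(\theta_j/2)$. Hence
$\theta_j-\pi\le u_j-u_{j-1}\le\theta_j$, and
$0<\beta_j-\beta_{j-1}<2\pi$, in agreement with our convention. So the
orbit is the solution on $\Z$ given by Lemma~\ref{l:contr}, and we
identify
\[
M=\{v\in\Sigma:\ s_j>0\text{ and }d_j\ge0\text{ for all }j\},
\]
with $T$ acting as the shift. The partition according to $v_0$ is
generating, and it has finite entropy when $\kappa(\tau)<+\infty$.

If two solutions on $k<j<l$ correspond to the same word $(v_k,\dots,v_l)$,
then by \eqref{e:decay} there is $C_0$ such that
\begin{equation}\label{e:close}
\max\{|u_j-u_j'|,|s_j-s_j'|,|\tau_j-\tau_j'|,|\delta_j-\delta_j'|\}
\le C_0\,\rho^{\min(j-k,\,l-j)}.
\end{equation}
We extend \eqref{e:mirror} to all solutions by setting
$b_j:=\frac r2\max(s_j,0)$. For $R\ge1-\rho$ the map
$(b,R)\mapsto bR/(b+R)$ is $1$-Lipschitz in $b$ and a uniform contraction
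in $R$. So $R_0$ and $\phi\wedge L$, $L>0$, are continuous on $\Sigma$,
and in the situation of \eqref{e:close}
\begin{equation}\label{e:sumR}
\sum_{j=k+2}^l\big(|R_j-R_j'|+|b_j-b_j'|\big)\le C,
\end{equation}
whatever the initial values $R_{k+1},R'_{k+1}\in(0,+\infty]$. When
$s_j,s_j'>0$ we also have
\begin{equation}\label{e:phi}
\begin{gathered}
\log(c/s_j)\le\phi_j\le\log(C|v_{j-1}|/s_j),\\
|\phi_j-\phi_j'|\le C\big(|R_j-R_j'|+|b_j-b_j'|\big)+|\log(s_j/s_j')| .
\end{gathered}
\end{equation}

\subsection{Cylinders}
Let $[v_k,\dots,v_l]$ be the set of points of $M$ with these symbols in
positions $k,\dots,l$.

\begin{lemma}\label{l:cyl}
Let $n\ge2$.
\begin{itemize}
\item[(i)] For $L>0$ and $v\in M$ we have
$\nu[v_0,\dots,v_n]\le C_L\exp\big(-\sum_{j=0}^n\phi_j(v)\wedge L\big)$.
\item[(ii)] If $\eta>0$ and $v\in\Sigma$ satisfies
$\delta_j(v)\ge\eta\rho^{\min(j,n-j)/2}$ for $0\le j\le n$, then
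$\nu[v_1,\dots,v_{n-1}]\ge c_\eta\exp\big(-\sum_{j=0}^n\phi_j(v)\big)$.
\end{itemize}
\end{lemma}
\begin{proof}
In the coordinates $(\alpha_0,\alpha_1)$ of collision $1$, the density of
$\nu$ is a constant times $s_1$. We replace $(u_0,u_1)$ by $(u_0,u_n)$,
solving \eqref{e:eq} for $0<j<n$. The numbers
$\xi_j:=(-1)^j\partial u_j/\partial u_n$ satisfy $\xi_0=0$ and
\[
b_{j+1}(\xi_{j+1}-\xi_j)=\tau_j\xi_j+b_j(\xi_j-\xi_{j-1}),
\]
provided that $s_1,\dots,s_n>0$. By induction
$\xi_j=(1+R_j/b_j)\xi_{j-1}$ for $j\ge2$, where $R_j$ follows
\eqref{e:mirror} from $R_1=+\infty$. So the density in the new coordinates
is a constant times
\begin{equation}\label{e:dens}
s_1\prod_{j=2}^n(1+R_j/b_j)^{-1}.
\end{equation}
The function $\log(1+R/b)\wedge L$ is Lipschitz for $R\ge1-\rho$, $b\ge0$.
Hence (i) follows from \eqref{e:sumR}.

For (ii), let $u_0$ and $u_n$ range over intervals around $u_0(v)$ and
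$u_n(v)$ of a small length depending on $\eta$. By \eqref{e:decay}, the
relative changes of $\delta_j$, $0<j<n$, and of $s_j$, $0<j\le n$, are at
most $\frac12\rho^{\min(j,n-j)/2}$. We thus obtain distinct billiard
orbits with flights $v_1,\dots,v_{n-1}$. These relative changes have a
bounded sum, so \eqref{e:sumR} and \eqref{e:phi} give the required lower
bound on \eqref{e:dens}.
\end{proof}

\subsection{Near misses}
Suppose that $d_j\le(1-\rho)/2$, and let $z$ be a lattice point realizing
$d_j$. The distance from $z$ to $p_j$ and to $p_{j+1}$ is at least $1-r$.
So the point of the flight nearest to $z$ is interior to it, and
\begin{equation}\label{e:foot}
\omega_j\cdot(z-p_j)\ge\tfrac12(1-\rho),\qquad
\omega_j\cdot(p_{j+1}-z)\ge\tfrac12(1-\rho).
\end{equation}
In particular $|G|=r+d_j$, where $G$ is the signed distance
\begin{equation}\label{e:G}
G:=\omega_j\times(z-p_j)=\omega_j\times(z-o_j)-r\cos\theta_j .
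\end{equation}

\begin{lemma}\label{l:lin}
$\nu(\delta_0<\eps)\le C\eps$ for all $\eps>0$.
\end{lemma}
\begin{proof}
Clearly $\nu(s_0<\eps)\le C\eps$. For small $\eps$, by \eqref{e:foot}, a
flight with $d_0<\eps$ spends a time at least $1-\rho$ in the projection
to the torus of
\[
\{(q,\omega):\ r\le|\omega\times q|\le r+\eps,\
|\omega\cdot q|\le(1-\rho)/2\}.
\]
This set has volume $O(\eps)$, and $m=\hat\nu/\nu(\tau)$.
\end{proof}

\begin{lemma}\label{l:mono}
There is $\eps_0>0$ with the following property. Let $x\ne y$ in $M$ have
the same symbols $v_j$ for $j\le l$, where $l\ge0$. Put
$\xi_j:=(-1)^j(u_j(y)-u_j(x))$. Then the $\xi_j$, $j\le l$, are nonzero
and have the same sign, and
\begin{equation}\label{e:xi}
c\,s_{j+1}(x)\,|\xi_{j+1}|\le|v_j|\,|\xi_j|\le\rho\,|\xi_{j+1}|,
\qquad j<l .
\end{equation}
If $j<l$, $|\xi_{j+1}|\le\eps_0$, $d_j(x)\le\eps_0$ and $z$ realizes
$d_j(x)$, then $G(x)$ and $G(y)$ have the same sign, $|G(y)|\ge r$, and
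\begin{equation}\label{e:move}
(-1)^j\operatorname{sgn}(\xi_j)\,\big(G(x)-G(y)\big)\ge c\,|\xi_j| .
\end{equation}
\end{lemma}
\begin{proof}
If $\xi_l=0$, then $\xi_{l-1}=0$ by \eqref{e:decay}, and $x=y$. We treat
the case $\xi_l>0$; the other one differs only by signs. Integrating the
gradient of $F_j$ along the segment from $u(x)$ to $u(y)$ gives
\[
\xi_j=A_j(\xi_{j-1}+\xi_j)+B_j(\xi_j+\xi_{j+1}),\qquad j<l,
\]
where $A_j$ and $B_j$ are the averages of $rs_j/(2D_j)$ and
$rs_{j+1}/(2D_j)$. They are positive, and $2(A_j+B_j)\le\rho$. Solving
this linear system by iteration we find $\xi_j\ge0$, and therefore
$\xi_j\ge B_j\xi_{j+1}$. Since the sine is concave on $[0,\pi]$, we have
$B_j\ge rs_{j+1}(x)/(4|v_j|)$. This is the lower bound in \eqref{e:xi}.
The upper bound follows from \eqref{e:lip} and \eqref{e:decay}.

Along the same segment, $G$ and the two scalar products in \eqref{e:foot}
vary by at most $C(|v_j|\xi_j+\xi_{j+1})\le C\eps_0$. For small $\eps_0$
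the sign of $G$ is therefore constant, and both products stay above
$(1-\rho)/4$. As $y$ is a billiard orbit, this implies $|G(y)|\ge r$.
Finally, since $\xi_{j-1}\le\xi_j$, the derivative of $(-1)^jG$ along the
segment is
\[
-\omega_j\cdot(z-o_j)\,\xi_j+\tfrac r2s_j(\xi_j+\xi_{j-1})
\le-\omega_j\cdot(z-p_j)\,\xi_j\le-\tfrac14(1-\rho)\,\xi_j .\qedhere
\]
\end{proof}

\subsection{Long flights}
\begin{lemma}\label{l:long}
Consider oriented segments which avoid the open discs and whose lengths
tend to infinity. Along a subsequence their directions tend to $\be/|\be|$
for some $\be\in\mathcal E$, each of them lies within $o(1)$ of one
corridor, and their normalized occupation measures converge to some
$\gamma_{\be,Y}$. If each segment has an endpoint on a disc, then $Y$
contains $0$ or $1$. If both endpoints are collisions, then eventually
they lie on opposite sides of the corridor, and $Y=[0,1]$. The same holds
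if the radius varies along the sequence and has a non-critical limit.
\end{lemma}
\begin{proof}
After lattice translations, we may assume that the midpoints and the
directions converge. The limiting line avoids the open discs, so its
direction is $\be/|\be|$ with $\be\in\mathcal E$. Take a subsegment of
length $2|\be|$ and a row. The subsegment crosses the perpendicular to the
row through one of its lattice points, and there its distance from the row
is at least $r$. This distance varies by $o(1)$ along the subsegment. So
the whole segment stays within $o(1)$ of one corridor. Its transverse
coordinate is affine in time, which gives the limit $\gamma_{\be,Y}$.

A disc containing an endpoint belongs to one of the two rows bounding the
corridor, so the endpoint is within $o(1)$ of an edge. Suppose that both
endpoints lie on discs of the same row. The segment is then everywhere
within distance $r$ of the row. It can avoid an intermediate disc of the
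row only by lying on a common tangent, and then its endpoints are not
collisions.
\end{proof}

\section{Upper bound at speed $t$}
For $\mu\in\mathcal P(X)$ let
\[
\overline{\mathcal L}(\mu):=\inf_{\mathcal U}\limsup_{t\to\infty}
\frac1t\log\bP_t(\mathcal U),\qquad
\underline{\mathcal L}(\mu):=\inf_{\mathcal U}\liminf_{t\to\infty}
\frac1t\log\bP_t(\mathcal U),
\]
where $\mathcal U$ ranges over the open neighbourhoods of $\mu$. Both
functions are upper semicontinuous. Since $\mathcal P(X)$ is compact, the
two bounds in Theorem~\ref{t:bounds} follow from
$\overline{\mathcal L}\le-\I$ and $\underline{\mathcal L}\ge-\bar\I$.

\begin{proof}[Proof of Theorem~\ref{t:bounds}, upper bound]
Let $\overline{\mathcal L}(\mu)=-\ell>-\infty$. We must show that
$\mu\in\Omega$ and $\I(\mu)\le\ell$.

\smallskip\noindent\emph{The unfinished flights.}
Write $\mu_t=\mu_t'+\mu_t^\circ+\mu_t''$, where the three terms account
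for the times in $[0,t]$ before the first collision, between the first and
the last, and after the last. If there is no collision we put
$\mu_t':=\mu_t$. The triple ranges in a compact metric space, and the
number of collisions takes $O(t)$ values. By the pigeonhole principle and
a diagonal extraction, there are times $t_k\to\infty$ and sets
$A_k\subset X$ such that
\[
\liminf_k t_k^{-1}\log m(A_k)\ge-\ell,
\]
the number of collisions is constant on $A_k$, and the triple converges,
uniformly on $A_k$, to a limit $(\mu',\mu^\circ,\mu'')$ with sum $\mu$.

If there is no collision for infinitely many $k$, then $\mu$ has the form
\eqref{e:om2} by Lemma~\ref{l:long}, and $\I(\mu)=0\le\ell$. Otherwise the
same lemma shows that $\mu'$ and $\mu''$ have the form of the last two
terms of \eqref{e:om1}. Let then $x\in M$ be the first collision, and
number the complete flights $0,\dots,n_k$. With $\mathbb E_k$ the
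expectation under $m(\,\cdot\,|A_k)$, put
\[
\kappa_k:=\frac1{t_k}\,\mathbb E_k\sum_{j=0}^{n_k}\delta_{T^jx},
\]
a measure on $\Sigma$. We have $\kappa_k(|v_0|)\le C\kappa_k(\tau)\le C$,
and $\kappa_k$ differs from its shift by at most $2/t_k$ in total
variation. So the sequence is tight. We may assume that it converges to a
shift-invariant measure $\kappa$. Then $\kappa(|v_0|)<+\infty$, and
$\kappa$-almost surely $\delta_j\ge0$ for all $j$.

\smallskip\noindent\emph{The entropy.}
We claim that $\kappa(\phi)-h(\kappa)\le\ell$. This is clear if
$\kappa=0$, so let $\kappa(\Sigma)=\lim n_k/t_k>0$. Let $\pi_k$ be the law
of the word $V=(v_0,\dots,v_{n_k})$ under $m(\,\cdot\,|A_k)$. The points
whose first collision occurs before time $t$ and belongs to $B\subset M$
have $m$-measure at most $Ct\,\nu(B)$. By Lemma~\ref{l:cyl}(i),
\[
\pi_k(V)\,m(A_k)\le C\,C_L\,t_k
\exp\Big(-\sum_{j=0}^{n_k}\phi_j(x)\wedge L\Big).
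\]
Taking logarithms and expectations, and writing $\Ent$ for the Shannon
entropy, we get
\begin{equation}\label{e:ent}
\log m(A_k)\le\Ent(\pi_k)-t_k\,\kappa_k(\phi\wedge L)+O(\log t_k).
\end{equation}
Fix $q\ge1$, and let $\pi_{k,q}$ be the average of the laws of the
subwords of $V$ of length $q$. Each symbol takes $O(t_k^2)$ values, so
subadditivity and concavity give
\[
\Ent(\pi_k)\le\frac{n_k+1}q\,\Ent(\pi_{k,q})+O(q\log t_k).
\]
The laws $\pi_{k,q}$ on $\Z^{2q}$ converge to the corresponding marginal
of $\kappa/\kappa(\Sigma)$. They have bounded first moments, so their
entropies converge too. Letting $k\to\infty$ and then $q\to\infty$, we
obtain $\limsup_k\Ent(\pi_k)/t_k\le h(\kappa)$. Now \eqref{e:ent} gives
$\kappa(\phi\wedge L)\le h(\kappa)+\ell$, and we let $L\to\infty$. In
particular $\phi<+\infty$ almost surely, so that $\kappa$ is carried by
$M$.

\smallskip\noindent\emph{The complete flights.}
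We have $\mu^\circ=\lim_k\int\zeta\,d\kappa_k$. On the open and closed set
$\{|v_0|\le N\}$ the occupation measure $\zeta$ of the segment $[p_0,p_1]$
is bounded and continuous. The contribution of this set therefore tends to
$\hat\kappa$ as $k\to\infty$ and then $N\to\infty$. By Lemma~\ref{l:long},
on the complement $\zeta/\tau$ approaches the finite set
$\{\gamma_{\be,[0,1]}\}$ uniformly as $N\to\infty$. Hence
$\mu^\circ-\hat\kappa$ is a nonnegative combination of these measures, and
$\mu$ has the form \eqref{e:om1}.
\end{proof}

\section{Lower bound at speed $t$}
We build orbits by concatenating words. For $\eta>0$ let
\[
\Lambda_\eta:=\{v\in\Sigma:\ \delta_j(v)\ge\eta\rho^{|j|/2}
\text{ for all }j\in\Z\}.
\]
This set is closed in $\Sigma$ and contained in $M$. The union
$\Lambda:=\bigcup_\eta\Lambda_\eta$ is $T$-invariant and contains the
tempered points.

\subsection{Joining orbits}
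\begin{lemma}\label{l:link}
Let $x,x'\in\Lambda$. There are $y\in M$ and $N\ge1$ such that
$v_j(y)=v_j(x)$ for $j\le0$, $v_{N+j}(y)=v_j(x')$ for $j\ge0$, and
$\delta_j(y)>0$ for all $j$.
\end{lemma}
\begin{proof}
Let $x,x'\in\Lambda_\eta$. Collision vectors close to $x$ have the same
symbols $v_{-1},v_0$. We use $(u_{-1},u_0)$ as coordinates for them; the
density of $\nu$ is then bounded above and below. For $\lambda$ in a small
interval $\Theta$ around $u_0(x)$, let $u^\lambda$ solve \eqref{e:eq} for
$j<0$, with the symbols of $x$ and with $u^\lambda_0=\lambda$. By
\eqref{e:decay} its clearances are at least $\frac12\eta\rho^{|j|/2}$ for
$j<0$. So the point $x^\lambda\in M$ with coordinates
$(u^\lambda_{-1},\lambda)$ has the same symbols as $x$ for $j\le0$.

For each $j\ge0$, only countably many $\lambda$ satisfy
$d_j(x^\lambda)=0$. Indeed, otherwise two of these orbits would have the
same symbols up to $j+1$, be tangent to the same disc during flight $j$,
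and satisfy $|\xi_{j+1}|\le\eps_0$. This contradicts Lemma~\ref{l:mono}.

Put $K:=3/(\rho(1-\rho))$ and
\[
\begin{gathered}
S_\eps:=\{(u_{-1},\lambda):\lambda\in\Theta,\
|u_{-1}-u^\lambda_{-1}|\le\eps\},\\
E_\eps:=\{w\in S_\eps:\ \delta_j(w)\ge K\eps\rho^j\text{ for all }j\ge0\}.
\end{gathered}
\]
For small $\eps$ we have $\nu(S_\eps)\ge c_1\eps$ with $c_1>0$. By
Lemma~\ref{l:lin}, the conditions with $j>J$ remove a set of measure at
most $C\eps\rho^J$, and we fix $J$ so that this is at most $c_1\eps/2$.
For all but countably many $\lambda$, the clearances
$\delta_0,\dots,\delta_J$ are positive at $x^\lambda$, and hence bounded
below in a neighbourhood of it. By dominated convergence the conditions
with $j\le J$ remove from $S_\eps$ a set of measure $o(\eps)$. So
$\nu(E_\eps)>0$ for all small $\eps$.

Reversing time, we construct solutions $\tilde u^{\lambda'}$ of
\eqref{e:eq} for $j>0$ with the symbols of $x'$, and a set $E'_\eps$ of
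positive measure. Its points have the symbols $v_0,v_1$ of $x'$, and they
satisfy $u_0=\lambda'$, $|u_1-\tilde u_1^{\lambda'}|\le\eps$, and
$\delta_j\ge K\eps\rho^{|j|}$ for $j\le0$. By ergodicity there are
$w\in E_\eps$ and $N\ge1$ with $T^Nw\in E'_\eps$.

Let $y\in\Sigma$ follow $x$ for $j\le0$, $w$ for $-1\le j\le N+1$, and
$T^{-N}x'$ for $j\ge N$. The sequence which equals $u^\lambda_j$ for
$j\le0$, $u_j(w)$ for $0\le j\le N$, and $\tilde u^{\lambda'}_{j-N}$ for
$j\ge N$ solves $u=F(u)$, except for errors at most $\eps$ at $j=0$ and
$j=N$. It is therefore within $\eps/(1-\rho)$ of $u(y)$. By
\eqref{e:decay}, the difference at $j$ is at most
$\eps\rho^{\dist(j,\{0,N\})}/(1-\rho)$. Hence for $0\le j\le N$
\[
|\delta_j(y)-\delta_j(w)|\le\tfrac23K\eps\rho^{\min(j,N-j)}<\delta_j(w).
\]
For $j<0$ we get
$\delta_j(y)\ge\frac12\eta\rho^{|j|/2}-K\eps\rho^{|j|}$, which is positive
if $\eps$ is small. The case $j>N$ is the same.
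\end{proof}

Fix $\eta$, and let $x\in\Lambda_\eta$ and $l\ge1$. An
\emph{$(x,l)$-block of length $n>l$} is a point $w$ such that $w$ and
$T^nw$ belong to $\Lambda_\eta$ and have the same symbols as $x$ on
$[-l,l]$. Its \emph{word} is $(v_0(w),\dots,v_{n-1}(w))$, and its
\emph{cost} is $\sum_{j=0}^n\phi_j(w)$.

\begin{prop}\label{p:glue}
Let $x^0,\dots,x^{p+1}\in\Lambda_\eta$, and let $k\ge2$ satisfy
$C_0\rho^k\le\eta/2$. There are $l\ge k$, $c'>0$ and finite words
$L_0,\dots,L_p$ with the following property. For each $i$, let $w^i$ be an
$(x^i,l)$-block with word $V_i$ and cost $\Gamma_i$, and write
\[
(v_0,\dots,v_{n-1})=V_0L_0V_1L_1\cdots L_pV_{p+1}.
\]
Then $\nu[v_1,\dots,v_{n-1}]\ge c'\exp(-\sum_i\Gamma_i)$. For
$1\le i\le p$, the agreement with the itinerary of $w^i$ extends at least
$k$ symbols beyond each end of $V_i$.
\end{prop}
\begin{proof}
Apply Lemma~\ref{l:link} to $T^kx^i$ and $T^{-k}x^{i+1}$. After a shift we
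obtain $y^i$ and $N_i>2k$ such that $y^i$ agrees with $x^i$ on
$(-\infty,k]$ and $T^{N_i}y^i$ agrees with $x^{i+1}$ on $[-k,\infty)$. Let
$L_i:=(v_j(y^i))_{0\le j<N_i}$. Choose $l\ge k$ with
$2C_0\rho^l\le\delta_j(y^i)$ for all $i$ and $0\le j\le N_i$.

Extend the word to $v\in\Sigma$ by the past of $w^0$ and the future of
$w^{p+1}$. Let $n_i$ be the length of $w^i$. Up to shifts, $v$ agrees with
$y^i$ on $[-l,N_i+l]$ and with $w^i$ on $[-k,n_i+k]$. By \eqref{e:close},
along $L_i$ the clearances of $v$ are at least half of those of $y^i$.
Along $V_i$ the numbers $\delta_j$ and $s_j$ differ from those of $w^i$ by
a relative error at most $\frac12\rho^{\min(j,n_i-j)/2}$. So
Lemma~\ref{l:cyl}(ii) applies to $v$, with a constant which does not
depend on the blocks. Finally $\sum_{j=0}^n\phi_j(v)-\sum_i\Gamma_i$ is
bounded above, by \eqref{e:sumR} and \eqref{e:phi}.
\end{proof}

\subsection{Two kinds of blocks}
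We denote by $\|\cdot\|$ the bounded Lipschitz norm on measures on
$\R^2/\Z^2\times S^1$.

\begin{lemma}\label{l:typ}
Let $\kappa$ be an ergodic probability carried by tempered points, with
$\kappa(\tau)+\kappa(\phi)<+\infty$. For every small $\eta$ there is
$x\in\Lambda_\eta$ with the following property. Given $l$ and $\eps>0$,
for all large $n'$ there are $n\in[n',(1+\eps)n']$ and at least
$\exp(n(h(\kappa)-\eps))$ $(x,l)$-blocks $w$ of length $n$ which have
distinct words, have cost at most $n(\kappa(\phi)+\eps)$, and satisfy
\[
\Big\|\frac1n\sum_{j=0}^{n-1}\zeta(T^jw)-\hat\kappa\Big\|\le\eps .
\]
\end{lemma}
\begin{proof}
For small $\eta$ we have $\kappa(\Lambda_\eta)>0$. Take $x$ in the support
of $\kappa|_{\Lambda_\eta}$. The set $B$ of points of $\Lambda_\eta$ which
agree with $x$ on $[-l,l]$ has positive measure. By the mean ergodic
theorem, for large $n'$ some $n\in[n',(1+\eps)n']$ satisfies
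$\kappa(B\cap T^{-n}B)\ge\kappa(B)^2/2$. By the theorems of Birkhoff and
of Shannon--McMillan--Breiman, all $w$ outside a set of measure $o(1)$
satisfy the two required inequalities and have a word of measure at most
$\exp(-n(h(\kappa)-\eps/2))$. Counting the words met by the rest of
$B\cap T^{-n}B$ gives the result.
\end{proof}

The second kind of block leads into a very long flight. For
$\be\in\mathcal E$ fix $\be^*\in\Z^2$ with $\be\times\be^*=1$.

\begin{lemma}\label{l:zig}
There is $N_*\ge9^3$ such that, if the integers $N_j\ge N_*$ satisfy
$N_{j\pm1}\ge N_j^{2/3}$ for all $j$, then the sequence
$v_j=N_j\be+(-1)^j\be^*$ has $\delta_j\ge c/N_j$ and
$\phi_j\le C\log N_j$.
\end{lemma}
\begin{proof}
We measure angles from $\be$, modulo $2\pi$, and $o(1)$ refers to
$N_*\to\infty$. We have $\beta_j=(-1)^j(1+o(1))/(|\be|^2N_j)$ and
$u_j=O(1/N_j)$. So $\theta_j$ is close to $0$ for even $j$ and to $\pi$
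for odd $j$. Inserting this in \eqref{e:eq} we find
\[
\alpha_j=(-1)^j\frac{W_\be}{|\be|N_j}\,(1+o(1)),\qquad
s_j=\sin\frac{|\alpha_j|+|\alpha_{j-1}|}2 .
\]
Hence $s_j,s_{j+1}\ge c/N_j$. The normals at $p_j$ and $p_{j+1}$ are
within $O(N_j^{-2/3})$ of being perpendicular to $\be$. These points are
therefore within $O(N_j^{-4/3})$ of the two edges of the corridor. The
slope of the flight is at least $c/N_j$. So those of its points which are
farther than $(1-\rho)/2$ from both endpoints lie inside the corridor, at
distance at least $c/N_j$ from its edges. The remaining points are at
distance at least $1/2>r$ from $\Z^2\setminus\{o_j,o_{j+1}\}$. Thus
$d_j\ge c/N_j$, and \eqref{e:phi} bounds $\phi_j$.
\end{proof}

Taking $N_j\equiv N$ gives a tempered periodic orbit. Let $\kappa_{\be,N}$
be its invariant measure, normalized by $\kappa_{\be,N}(\tau)=1$. It has
zero entropy, and as $N\to\infty$
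\begin{equation}\label{e:zig}
\hat\kappa_{\be,N}\to\gamma_{\be,[0,1]},\qquad\kappa_{\be,N}(\phi)\to0 .
\end{equation}
Let $x_\be$ be the periodic point with $N_j\equiv N_*$. Given $l$ and a
large $N$, put $J:=\lceil N^{2/9}\rceil+1$, choose $j_0\in\{J+l,J+l+1\}$,
and let
\[
N_{j_0}:=N,\qquad N_j:=N_*+(J-|j-j_0|)_+^3\quad\text{for }j\ne j_0 .
\]
Away from $j_0$ consecutive terms differ by a factor at most $9$, and
$N^{2/3}\le N_{j_0\pm1}\le N$. So Lemma~\ref{l:zig} applies. Moreover
$N_j\le N_*+\min(|j|,|2j_0-j|)^5$. We therefore obtain an
$(x_\be,l)$-block of length $2j_0$, for an $\eta$ which depends neither on
$N$ nor on $l$. We call it a \emph{ramp}, and flight $j_0$ is its
\emph{peak}. The peak has length $N|\be|+O(1)$, and it crosses the
corridor in the direction selected by the parity of $j_0$. For fixed $l$,
the cost of the ramp and the total length of its other flights are $o(N)$.

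\subsection{Conclusion}
\begin{proof}[Proof of Theorem~\ref{t:bounds}, lower bound]
First let $\mu=\gamma_{\be,[y_0,y_1]}$. By semicontinuity we may assume
that $0<y_0\le y_1<1$. Consider the initial points in the corridor with
$|y-y_0|<\eps$ and with slope within $\eps/t$ of $(y_1-y_0)W_\be/t$. They
have measure at least $c\eps^2/t$. For small $\eps$ and large $t$ they
satisfy $\|\mu_t-\mu\|\le C\eps$. So $\underline{\mathcal L}(\mu)=0$.

Now let $\mu$ have the form \eqref{e:om1}, with $\bar\I(\mu)<+\infty$. The
quantities $\hat\kappa$, $\kappa(\phi)$ and $h(\kappa)$ are the integrals
of their values on the ergodic components of $\kappa$. They can therefore
be approximated simultaneously by finite sums. Using also \eqref{e:zig}
and the semicontinuity of $\underline{\mathcal L}$, we may assume that
\[
\mu=a_0\,\gamma_{\be_0,Y_0}+\sum_{i=1}^pa_i\hat\kappa_i
+a_{p+1}\,\gamma_{\be_{p+1},Y_{p+1}} .
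\]
Here all $a_i$ are positive, the $\kappa_i$ are as in Lemma~\ref{l:typ},
and each of $Y_0,Y_{p+1}$ has length in $(0,1)$ and contains $0$ or $1$.

Choose a common small $\eta$, the points $x^1,\dots,x^p$ given by
Lemma~\ref{l:typ}, and $x^i:=x_{\be_i}$ for $i=0,p+1$. Fix $\eps>0$, and
apply Proposition~\ref{p:glue} with $C_0\rho^k\le\min(\eps,\eta/2)$. For
large $t$ and $1\le i\le p$, take the blocks of Lemma~\ref{l:typ} with
$n'=a_it$. For $i=0,p+1$, take a ramp whose peak has length
$a_it/|Y_i|+O(1)$. Choose the parities so that the first peak ends at the
edge which belongs to $Y_0$, and the last peak starts at the edge which
belongs to $Y_{p+1}$. Different choices of blocks give disjoint cylinders.
Their union $B$ satisfies
\[
\nu(B)\ge\exp\Big(-t\sum_{i=1}^pa_i\big(\kappa_i(\phi)-h(\kappa_i)\big)
-C\eps t\Big)=\exp\big(-t\,\I(\mu)-C\eps t\big).
\]
Here and below $C$ depends on $\mu$ but not on $\eps$.

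On each of these orbits, start the particle in the first peak, at a
distance between $a_0t$ and $a_0t+1$ from its end. These initial points
have $m$-measure $\nu(B)/\nu(\tau)$. Follow the particle until it has run
a distance $a_{p+1}t$ in the last peak. The two peaks contribute
$ta_i\gamma_{\be_i,Y_i}+o(t)$, $i=0,p+1$, to its occupation measure. The
other flights of the ramps and the words $L_i$ contribute $o(t)$. By
\eqref{e:close}, each flight in $V_i$, $1\le i\le p$, has its endpoints
and its direction within $C\eps$ of those of the corresponding flight of
$w^i$. So $V_i$ contributes $ta_i\hat\kappa_i$ up to an error $C\eps t$.
In particular the total time is within $C\eps t$ of $t$, and
$\|\mu_t-\mu\|\le C\eps$ for large $t$. Letting $\eps\to0$ gives
$\underline{\mathcal L}(\mu)\ge-\I(\mu)$.
\end{proof}

\section{Matching of the bounds}
In this section $\kappa$ is an ergodic probability on $M$ with
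$\kappa(\tau)+\kappa(\phi)<+\infty$. By \eqref{e:phi}, $\log s_0$ is
integrable, so $\log s_j=o(|j|)$ almost surely. To prove that almost every
point is tempered, it remains to control the near misses $d_j$.

\subsection{Positive entropy}
We use the following result of Tanny \cite{Ta} and O'Brien \cite{OB}. If
$(Z_j)_{j\in\Z}$ is a stationary ergodic sequence with values in
$[0,\infty)$, then $\limsup_{j\to\infty}Z_j/j$ and
$\limsup_{j\to\infty}Z_{-j}/j$ are almost surely equal to the same
constant, which is $0$ or $+\infty$.

\begin{prop}\label{p:pos}
If $h(\kappa)>0$, then $\kappa$-almost every point is tempered.
\end{prop}
\begin{proof}
Let $\mathcal F$ be generated by $(v_j)_{j\le0}$. By Lemma~\ref{l:mono}, a
point of $M$ is determined by these symbols and $u_0$. If the conditional
law of $u_0$ given $\mathcal F$ were almost surely carried by two points,
we would have $nh(\kappa)=\Ent(v_1,\dots,v_n\,|\,\mathcal F)\le\log2$ for
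all $n$, which is false. Hence, for $x$ in a set of positive measure,
there are $y^\pm\in M$ with the same symbols as $x$ for $j\le0$ and with
$u_0(y^-)<u_0(x)<u_0(y^+)$.

Apply Lemma~\ref{l:mono} to $x$ and $y^\pm$. The sequences $\xi^+$ and
$\xi^-$ have opposite signs and tend to zero as $j\to-\infty$. Suppose
that $-j$ is large and $d_j(x)\le\eps_0$. By \eqref{e:move}, one of the
two orbits passes closer to $z$ than $x$ does, by at least
$c|\xi_j^\pm|$, and it stays outside the open disc. So for large $-j$
\[
d_j(x)\ge\min\{\eps_0,\,c|\xi_j^+|,\,c|\xi_j^-|\},\qquad
|\xi_j^\pm|\ge|\xi_0^\pm|\prod_{i=j}^{-1}\frac{c\,s_{i+1}(x)}{|v_i|}.
\]
By Birkhoff's theorem the product decays at most exponentially. In
particular $d_j(x)>0$ for all large $-j$, so $\kappa(d_0=0)=0$ by
ergodicity. The variables $Z_j:=\log^+(1/d_j)$ are thus finite, and
$\limsup Z_{-j}/j<+\infty$ with positive probability. By the result quoted
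above, $Z_j=o(|j|)$ almost surely as $j\to\pm\infty$.
\end{proof}

Applying the proposition to ergodic components, we obtain the last
assertion of Theorem~\ref{t:bounds}.

\subsection{Dependence on the radius}
Fix an interval $K=[r_1,r_2]\subset(0,1/2)$ without critical radii. In the
rest of this section $\rho:=2r_2$, and constants depend only on $K$.

There is a convex complex neighbourhood $D$ of $[0,r_2]$ to which, for
every $v\in\Sigma$, the functions $r\mapsto u_j$ extend holomorphically,
with
\begin{equation}\label{e:holo}
\sup_D|u_j|\le C/|v_j| .
\end{equation}
Indeed, let $r$ be close to $[0,r_2]$ and $\sup_j|\Im u_j|\le\eps$, with
$\eps$ small. The map $F$ of Lemma~\ref{l:contr} is holomorphic there, and
its derivatives are uniformly continuous, uniformly in $v$. So it has
Lipschitz constant at most $(1+\rho)/2$ in $u$. It is real for real
arguments and Lipschitz in $r$. Hence it preserves this strip when
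$|\Im r|$ is small compared with $\eps$. Its iterates starting from $u=0$
converge uniformly, and \eqref{e:holo} follows from \eqref{e:eq}.

\begin{lemma}\label{l:trans}
There are $c>0$ and $N\ge1$ with the following property. Suppose that, for
some $r_*\in K$, the sequence $v$ is the itinerary of an orbit with
$d_0\le c|v_0|^{-2}$, realized by $z$. Let $G(r)$ be the signed distance
\eqref{e:G} for $v$, $z$ and $j=0$ at radius $r$, and let $\sigma$ be the
sign of $G(r_*)$. Then there is a set $\mathcal Z\subset\C$ of at most $N$
points such that
\[
|G(r)-\sigma r|\ge c\,|v_0|^{-1}\min\{1,\dist(r,\mathcal Z)\}^N,
\qquad r\in K .
\]
\end{lemma}
\begin{proof}
By reflection we may assume that $\sigma=-1$. Write
$z=\lambda v_0-i\eta\,v_0/|v_0|$; the real numbers $\lambda$ and $\eta$
are bounded. By \eqref{e:eq} and \eqref{e:G},
\begin{equation}\label{e:f}
f(r):=-G(r)-r=\eta\cos u_0
-r\big[(1-\lambda)(1-\cos\theta_0)+\lambda(1-\cos\theta_1)\big].
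\end{equation}
We have $f(r_*)=d_0\ge0$ and $f(0)=\eta$. If $\eta=0$, then $0<\lambda<1$
by \eqref{e:foot}, and \eqref{e:f} gives $f(r_*)<0$. So $\eta\ne0$. Since
$v_0\times z$ is an integer, $|\eta|\ge1/|v_0|$. We claim that
\begin{equation}\label{e:doubling}
\sup_D|f|\le C|\eta| .
\end{equation}

As $f$ is uniformly bounded on $D$, we need only consider small $|\eta|$.
Then flight $0$ is long. By Lemma~\ref{l:long}, at radius $r_*$ it crosses
a corridor of direction $\be$, and $z$ lies in one of the two bounding
rows. By time reversal and reflection we may assume that $z$ is in the row
of $o_0=0$, still with $\sigma=-1$. Then $\be\times v_0=1$ and $z=n\be$
with $n\ge1$, so that
\[
\eta=n/|v_0|,\qquad 0<\lambda\le|\be|\,\eta .
\]
Now $1-2r_*|\be|\ge c$ and $d_0\le c\eta^2$. Therefore \eqref{e:f} at
$r_*$ gives $c\sqrt\eta\le\theta_0(r_*)\le C\sqrt\eta$.

Flight $0$ makes an angle $O(\eta)$ with $\be$. Hence flight $-1$ descends
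towards the row of $0$ at an angle $\vartheta$ comparable to $\sqrt\eta$,
and it ends at a height at least $r_*-C\eta$ above this row. Its initial
height is at least $r_*-C\eta+(1-\rho)\sin\vartheta>r_*$. So it starts
from a higher row, and $\tau_{-1}\sin\vartheta\ge W_\be$. This shows that
$1/|v_{-1}|\le C\sqrt\eta$. By \eqref{e:holo},
\[
\sup_D|\theta_0|\le\theta_0(r_*)+C/|v_{-1}|+C/|v_0|\le C\sqrt\eta .
\]
Every term of \eqref{e:f} is now $O(\eta)$ on $D$, which proves
\eqref{e:doubling}.

Map $D$ conformally onto the unit disc, sending $0$ to $0$. The image of
$[0,r_2]$ lies in a disc $\{|w|\le a\}$; choose $a<a'<1$. The function
$f/\eta$ is bounded by $C$ and equals $1$ at the origin. By Jensen's
formula it has a bounded number of zeros in $\{|w|\le a'\}$. Dividing by
their Blaschke product gives a function $f_1$ without zeros there, with
$|f_1|\le C$ and $|f_1(0)|\ge1$. Harnack's inequality for $\log(C/|f_1|)$
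yields $|f_1|\ge c$ on $\{|w|\le a\}$. The lemma follows, with
$\mathcal Z$ the preimage of these zeros.
\end{proof}

\subsection{Zero entropy}
\begin{prop}\label{p:zero}
There is $\mathcal N_K\subset K$ of Hausdorff dimension zero such that,
for $r\in K\setminus\mathcal N_K$ and every $\kappa$ with $h(\kappa)=0$,
$\kappa$-almost every point is tempered.
\end{prop}
\begin{proof}
A \emph{predictor} is a map $g:\mathcal A^q\to\mathcal A$, for some
$q\ge1$, which is constant outside a finite set. There are countably many
predictors. In a word $(v_{-k},\dots,v_k)$, we call the index $j$ an
\emph{error} if $j<q-k$ or $v_j\ne g(v_{j-q},\dots,v_{j-1})$. For
$0<\eps<1$, let $\mathcal W_k(g,\eps)$ be the set of words for which the
sum of $|v_j|$ over the errors is at most $\eps k$. A word is determined
by the sequence which equals $v_j$ at the errors and $0$ elsewhere. Hence
\[
\#\mathcal W_k(g,\eps)\le\exp(k\sqrt\eps)
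\Big(\sum_{v\in\Z^2}\exp(-|v|/\sqrt\eps)\Big)^{2k+1}
\le\exp(k\chi(\eps)),
\]
where $\chi(\eps)\to0$ as $\eps\to0$.

Let $E_k(g,\eps)$ be the set of $r\in K$ for which some orbit has its
central word in $\mathcal W_k(g,\eps)$ and satisfies $d_0\le\rho^k$. For
large $k$ these words have $|v_0|\le k$. So Lemma~\ref{l:trans} applies to
such orbits, and there are $O(k^2)$ possibilities for $z$ and $\sigma$.
For each triple (word, $z$, $\sigma$) which occurs at some radius, fix one
itinerary realizing it, with its function $G$ and its set $\mathcal Z$. If
the same triple occurs at the radius $r$, then
$|G(r)-\sigma r|\le Ck\rho^k$ by \eqref{e:decay} and \eqref{e:G}. So
$\dist(r,\mathcal Z)\le\rho^{k/(2N)}$ for large $k$. Thus $E_k(g,\eps)$ is
covered by $Ck^2\exp(k\chi(\eps))$ intervals of length $2\rho^{k/(2N)}$.
The set $\limsup_kE_k(g,\eps)$ therefore has dimension at most
$2N\chi(\eps)/\log(1/\rho)$, and
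\[
\mathcal N_K:=\bigcap_\eps\bigcup_g\limsup_kE_k(g,\eps)
\]
has dimension zero.

Let $r\in K\setminus\mathcal N_K$. There is $\eps$ such that, for every
$g$, we have $r\notin E_k(g,\eps)$ for all large $k$. If $h(\kappa)=0$,
then $v_0$ is almost surely a function of $(v_j)_{j<0}$. Since $|v_0|$ is
integrable, there is a predictor $g$ with
\[
\int|v_0|\,\mathbf 1_{\{v_0\ne g(v_{-q},\dots,v_{-1})\}}\,d\kappa
\le\eps/4 .
\]
Fix $a>0$ and put $k:=\lfloor a|n|\rfloor$. By Birkhoff's theorem, almost
surely the sum of $|v_j|$ over the errors of $(v_{n-k},\dots,v_{n+k})$ is
at most $(2k+1)\eps/4+o(|n|)$. For large $|n|$ this word therefore belongs
to $\mathcal W_k(g,\eps)$, and so $d_n>\rho^{a|n|}$. In particular
$\kappa(d_0=0)=0$, and since $a$ is arbitrary the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ldp}]
Cover the non-critical radii by countably many intervals $K$. Let
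$\mathcal N$ be the union of the sets $\mathcal N_K$ and of the set of
critical radii. For $r\notin\mathcal N$, Propositions~\ref{p:pos}
and~\ref{p:zero}, applied to ergodic components, give $\bar\I=\I$. Hence
$\underline{\mathcal L}=\overline{\mathcal L}=-\I$. In particular $\I$ is
lower semicontinuous on the compact space $\mathcal P(X)$, and
Theorem~\ref{t:bounds} is the large deviations principle.
\end{proof}

\section{The zeros of the rate functional}
Here we need one more known result. For every Lipschitz function $f$ of
the collision point and of the velocity, and every $\eps>0$,
\begin{equation}\label{e:MN}
\limsup_{n\to\infty}\frac1n\log\nu\Big(\Big|\frac1n\sum_{j<n}f\circ T^j
-\nu(f)\Big|>\eps\Big)<0 .
\end{equation}
This is proved in \cite{MN,RY} for systems with a Young tower with
exponential tails. For infinite horizon the tower is constructed in
\cite{Ch}.

\begin{prop}\label{p:zeros}
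For every non-critical $r$ we have $\I\ge0$, and $\I(\mu)=0$ if and only
if $\mu\in\Omega$ and $\kappa$ is a multiple of $\nu$. The functional $\I$
is not convex.
\end{prop}
\begin{proof}
Let $\kappa$ be an ergodic probability with $\kappa(\tau)<+\infty$. Then
$\kappa(\phi)\ge h(\kappa)$. This is trivial if $h(\kappa)=0$, and
otherwise it follows from the lower bound in Theorem~\ref{t:bounds}. So
$\I\ge0$. Since $\mu_t\to m$ almost surely, the upper bound gives
$\I(m)=0$.

Suppose that $\kappa(\phi)=h(\kappa)$. As $\phi>0$, the entropy is
positive, and Lemma~\ref{l:typ} applies by Proposition~\ref{p:pos}. In its
proof we may also require the average of a given Lipschitz $f$ along each
block to be within $\eps$ of $\kappa(f)$. By Lemma~\ref{l:cyl}(ii) and
\eqref{e:close}, for arbitrarily large $n$ the $n$-step average of $f$ is
then within $2\eps$ of $\kappa(f)$ on a set of $\nu$-measure at least
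$c_\eta\exp(-2\eps n)$. Since $\eps$ is arbitrary, \eqref{e:MN} forces
$\kappa(f)=\nu(f)$. So $\kappa=\nu$, and the ergodic decomposition gives
the zeros of $\I$.

Finally, $\I$ vanishes at $m$ and at $\gamma_{\be,1/2}$. Their average is
not of the form \eqref{e:om2}. Nor is it of the form \eqref{e:om1}, since
it charges a single interior line of a corridor. So its rate is $+\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:disp}]
We have $(q_t-q_0)/t=\int\omega\,d\mu_t$, and $\omega$ is continuous on
$X$. The contraction principle gives the large deviations principle, and
the infimum defining $\mathrm J$ is attained whenever it is finite.
Replacing each $\gamma_{\be,Y}$ by $\gamma_{\be,[0,1]}$ changes neither
the rate nor the mean velocity. The infimum can therefore be restricted to
the measures \eqref{e:om1} with $a'=a''=0$. They form a convex set on
which $\I$ is affine, so $\mathrm J$ is convex. The mean velocity is $0$
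under $m$ and $\be/|\be|$ under $\gamma_{\be,Y}$. Since
$\mathcal E=-\mathcal E$, Proposition~\ref{p:zeros} identifies the zeros
of $\mathrm J$.
\end{proof}

\end{document}
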